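\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\rms}[1]{\|#1\|_{\rm rms}}
\newcommand{\vi}{v_{\rm int}}
\newcommand{\vd}{v_{\rm drift}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Mean de Broglie-Bohm guidance and the Born rule for self-gravitating solitons in a subquantum medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durt derived a generalized guidance equation for solitons of the Schr\"odinger-Newton equation, assuming that they stay peaked. He conjectured that a stochastic medium restores the de Broglie-Bohm law on average. We prove stability and the generalized guidance equation, with error bounds that hold under any sequence of Galilean boosts. We then prove the conjecture for an explicit class of media, which act by random boosts that partially erase the internal velocity. The soliton converges to a diffusion whose drift is the guidance velocity, with no osmotic term. For periodic pilot waves, this diffusion preserves the Born distribution only if the noise intensity is proportional to the squared norm of the solitonic factor. With that intensity, the Born rule is approached from any initial position, at an exponential rate controlled by the energy of the pilot wave. On the whole space, exact mean guidance and the exact Born rule together force the noise to vanish.
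\end{abstract}

\section{Introduction}

{\bf Self-gravitating solitons.}

We use units with $\hbar=m=1$. If a wave of $L^2$ norm $N$ is divided by $N$, and $\eps=1/(GN^2)$, the Schr\"odinger-Newton (S-N) equation in an external potential becomes
\begin{equation}\label{SN}
i\partial_t\Psi=-\tfrac12\Delta\Psi+V\Psi-\eps^{-1}\big(|x|^{-1}*|\Psi|^2\big)\Psi,\qquad \|\Psi\|_2=1 .
\end{equation}
The large-norm regime of Durt \cite{Durt} is $\eps\to0$. The free soliton is $\eps^{-3/2}Q(x/\eps)$, where $Q$ is the ground state recalled in section \ref{ground}.

\medskip\noindent{\bf The guidance problem.}

In \cite{Durt} the wave is factorized as $\Psi=\Psi_L\phi_{NL}$, where the pilot wave $\Psi_L=A_Le^{i\varphi_L}$ solves
\begin{equation}\label{lin}
i\partial_t\Psi_L=-\tfrac12\Delta\Psi_L+V\Psi_L .
\end{equation}
Supposing that $\phi_{NL}$ stays peaked, Durt obtained two approximate laws. The barycentre of $\phi_{NL}$ moves with the de Broglie-Bohm (dB-B) velocity $\nabla\varphi_L$ plus an internal velocity $\vi$ (Property 1). The squared norm of $\phi_{NL}$ varies like $A_L^{-2}$ at the barycentre (Property 2). He also showed that the resulting motion is Newtonian, so that $\vi$ spoils the dB-B law. His main conjecture is that a random perturbation of the velocities erases the memory stored in $\vi$ and gives $\av{\vi}=0$, where $\av{\cdot}$ is the average over the noise. The perturbation was left unspecified.

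\medskip\noindent{\bf Earlier work.}

Newtonian motion of stable Hartree solitons, without a medium, is established in \cite{FTY,DV,dAS}. The obstacle that it poses to de Broglie's double solution is discussed in \cite{HLD}. Durt \cite{Durt22} and Drezet \cite{Drezet} obtain dB-B motion by changing the nonlinearity so that it contains the quantum potential of the pilot wave. Their solutions are approximate outside special cases. Darrow \cite{Darrow} couples a point particle to the phase of a Klein-Gordon field, and finds that deviations from the dB-B velocity are damped in the non-relativistic limit.

Stochastic pilot-wave models go back to Bohm and Vigier \cite{BV} and Nelson \cite{Nelson}. Hatifi, Willox, Colin and Durt \cite{HWCD} give an H-theorem for a Nelson-type dynamics, and Fontana, Coulon and Manfredi \cite{FCM} use such a dynamics with an S-N wave function. In those two works the diffusion of a point particle is postulated and includes an osmotic drift. Potvin \cite{Potvin} proposes another randomization meant to give Bohmian motion on average.

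To our knowledge, no earlier work proves that S-N solitons are guided by a linear pilot wave or that their positions relax to the Born rule. We prove both in the model described below.

\medskip\noindent{\bf Setting.}

The potential $V(x)$ is real and smooth, and is bounded together with all its derivatives. We allow two kinds of pilot wave.
\begin{itemize}
\item \emph{Whole space:} $\Psi_L(0)$ lies in every Sobolev space $H^k(\R^3)$ and has norm one.
\item \emph{Periodic:} $V$ and $\Psi_L(0)$ are smooth and $\mathbb Z^3$-periodic, and $\Psi_L(0)$ has norm one on the cell $\T^3$.
\end{itemize}
In both cases the soliton $\Psi$ lives on $\R^3$. If $\Psi_L$ has nodes or decays, $\Psi/\Psi_L$ need not be square integrable. We therefore fix a floor $\eta\in[0,1]$ and set
\begin{equation}\label{rho}
\rho=|\Psi_L|^2+\eta,\qquad v=\frac{\im(\overline{\Psi_L}\nabla\Psi_L)}{\rho},\qquad\text{so that}\quad \partial_t\rho+\dv(\rho v)=0 .
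\end{equation}
We require $\inf_{t,x}\rho>0$, so $\eta=0$ is allowed whenever $|\Psi_L|$ is bounded below. The Sobolev norms of $\Psi_L$ are bounded uniformly in time, because (\ref{lin}) conserves the norm of $(-\frac12\Delta+V)^k\Psi_L$ for each $k$. Hence $\rho$, $1/\rho$, $v$ and all their derivatives are bounded on $[0,\infty)\times\R^3$.

With $j=\im(\overline\Psi\nabla\Psi)$, define
\begin{equation}\label{defs}
n=\int\frac{|\Psi|^2}{\rho},\qquad x_0=\frac1n\int x\,\frac{|\Psi|^2}{\rho},\qquad \vi=\frac1n\int\frac{j-v|\Psi|^2}{\rho},\qquad \vd=\dot x_0 .
\end{equation}
For $\eta=0$ these are exactly the quantities of \cite{Durt}: $v=\nabla\varphi_L$, $n=\langle\phi_{NL}|\phi_{NL}\rangle$, $x_0$ is the barycentre of $\phi_{NL}$, and $\vi=\langle\phi_{NL}|-i\nabla|\phi_{NL}\rangle/n$.

We also need the centre of mass, momentum and width of $\Psi$,
\[
X=\int x|\Psi|^2,\qquad P=\int j,\qquad \sigma^2=\int|x-X|^2|\Psi|^2,
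\]
and the distance of its rescaled profile from the ground state,
\[
u(y)=\eps^{3/2}e^{-i\eps P\cdot y}\Psi(X+\eps y),\qquad \delta=\inf_{\theta,a}\|e^{-i\theta}u-Q(\cdot-a)\|_{H^1}.
\]
We assume throughout that, for some fixed $K$,
\begin{equation}\label{init}
\delta(0)\le K\eps^2,\qquad \sigma(0)\le K\eps,\qquad |P(0)|\le K .
\end{equation}
This includes the free soliton at any position and with any bounded velocity. Errors will be measured by
\[
\zeta=\eps^2(1+t)^4 .
\]

\medskip\noindent{\bf A subquantum medium.}

A boost $\Psi\mapsto e^{iq\cdot x}\Psi$ adds $q$ to both $P$ and $\vi$. It does not change $n$, $x_0$, $X$, $\sigma$ or $\delta$. Fix a time step $\tau$ and a memory coefficient $r\in[0,1)$. At each time $t_k=k\tau$, $k\geq0$, the medium applies the boost for which
\begin{equation}\label{kick}
\vi\ \longmapsto\ r\,\vi+(1-r)\,\frac{s_k}{\sqrt\tau}\,\xi_k .
\end{equation}
The $\xi_k$ are independent standard Gaussian vectors. We realize them as $\xi_k=(W(t_{k+1})-W(t_k))/\sqrt\tau$ for a Brownian motion $W$. Between these times $\Psi$ obeys (\ref{SN}) unchanged. The rule is a variant of Andersen's thermostat \cite{Andersen}.

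The amplitude is either $s_k=s(t_k,x_0(t_k))$, for a bounded Lipschitz function $s\ge0$, or is given by the \emph{norm rule}
\begin{equation}\label{normrule}
s_k^2=2\kappa\, n(t_k),\qquad \kappa>0 .
\end{equation}
For the norm rule we put $s=\sqrt{2\kappa/\rho}$.

\medskip\noindent{\bf Main results.}

Constants $C$, and those implicit in $O(\cdot)$, may depend on $V,\Psi_L,\eta,K,r$ and $s$. They never depend on $t$, $\eps$, $\tau$ or the boosts. We take $\eps$ and $\tau$ smaller than fixed thresholds, with no relation between them, and $0\le t\le\eps^{-1/2}$. In particular $\zeta\le16$.

\medskip\noindent{\bf Theorem 1 (stability and generalized guidance).}
{\it Let $\Psi$ solve (\ref{SN}), except at a locally finite set of times at which it receives arbitrary boosts. Then
\[
\delta(t)\le C\eps^2(1+t),\qquad \sigma(t)\le C\eps(1+t)^2,
\]
and, between the boosts,
\begin{align}
&\text{\bf Property 1:}&|\vd-v(t,x_0)-\vi|&\le C\zeta\,(1+|\vi|),\label{P1}\\
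&\text{\bf Property 2:}&|\rho(t,x_0)\,n-1|&\le C\zeta .\label{P2}
\end{align}}

\noindent{\bf Theorem 2 (mean guidance).}
{\it Let the boosts be those of (\ref{kick}), and put $\beta=\tau^{1/2}+\zeta$.

(a) For $t$ not a multiple of $\tau$,
\begin{align*}
|\av{\vi}|&\le C\,(r^{t/\tau}+\beta),\\
|\av{\vd}-\av{v(t,x_0)}|&\le C\,(r^{t/\tau}+\tau^{1/2}+\zeta\tau^{-1/2}).
\end{align*}

(b) Let $t_\ell\le t$, and let $Z$ solve the It\^o equation
\begin{equation}\label{SDE}
dZ=v(t,Z)\,dt+s(t,Z)\,dW
\end{equation}
with $Z(t_\ell)=x_0(t_\ell)$. Then $\av{|x_0(t)-Z(t)|^2}^{1/2}\le Ce^{C(t-t_\ell)}\beta$.}

\medskip
For example, if $\tau=\eps^2$ and $t\le\eps^{-1/8}$, both errors in (a) are $O(r^{t/\tau}+\eps^{1/2})$. If $s=0$ and $\eta=0$, part (b) says that each individual soliton follows a dB-B trajectory.

Let $S$ be a constant such that $\|g-\bar g\|_6\le S\|\nabla g\|_2$ on $\T^3$, where $\bar g$ is the Lebesgue mean. For a periodic pilot wave put
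\[
\Lambda^2=\|\nabla\Psi_L(0)\|_2^2+2(\max V-\min V),\qquad \lambda=\frac{\kappa}{8S^2(1+S\Lambda)},\qquad \mu_t=\frac{\rho(t,\cdot)}{1+\eta}.
\]

\noindent{\bf Theorem 3 (Born rule).}
{\it (a) Take a periodic pilot wave and the norm rule. There is $\alpha>0$, with the same dependence as $C$, such that for every periodic $h$ with $|h|\le1$ and $|\nabla h|\le1$,
\begin{equation}\label{Born}
\Big|\av{h(x_0(t))}-\int_{\T^3}h\,|\Psi_L(t)|^2\Big|\le 2e^{2-\lambda t}+2\eta+C\beta^\alpha .
\end{equation}

(b) Take a periodic pilot wave and a periodic $s$. Suppose that (\ref{SDE}), started from the density $\mu_0$ on $\T^3$, has density $\mu_t$ at all times. Then $s^2=2\kappa(t)/\rho$ for some function $\kappa$ of time alone.

(c) Take a whole-space pilot wave with $\int|x||\Psi_L(0)|^2<\infty$, and let $v_{dB\text{-}B}=\im(\nabla\Psi_L/\Psi_L)$. Suppose that
\[
Z(t)=Z(0)+\int_0^tv_{dB\text{-}B}(t',Z(t'))\,dt'+M(t),
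\]
where $M$ is a continuous square-integrable martingale, and that $Z(t)$ has density $|\Psi_L(t)|^2$ for every $t$. Then $M=0$.}

\medskip
The rate $\lambda$ does not depend on the initial position, on $\eta$, or on the nodes of $\Psi_L$. The Born rule is thus recovered for every smooth periodic pilot wave by letting $\eps,\tau\to0$, then $\eta\to0$ and $t\to\infty$.

Section \ref{guid} proves Theorem 1 from a stability lemma established in the appendix. Section \ref{conj} proves Theorems 2 and 3. The appendix also extends the results to several particles with an entangled pilot wave.

\section{Solitary waves and generalized guidance under boosts.}\label{guid}

Let $J=j-P|\Psi|^2$ be the current in the rest frame of the soliton. It has integral zero and is unchanged by boosts. The following lemma is proved in section \ref{stab}.

\medskip\noindent{\bf Lemma.}
{\it Under the hypotheses of Theorem 1,
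\[
\delta\le C\eps^2(1+t),\quad \sigma\le C\eps(1+t)^2,\quad \int|J|\le C\eps(1+t),\quad \int|x-X||J|\le C\zeta .
\]}

Let $f$ be bounded together with its first two derivatives. Expand it about $X$, and use $\int(x-X)|\Psi|^2=0$, $\int J=0$ and $\sigma^2\le C\zeta$. This gives
\begin{equation}\label{three}
\int f|\Psi|^2=f(X)+O(\zeta),\qquad \int(x-X)f|\Psi|^2=O(\zeta),\qquad \int fJ=O(\zeta),
\end{equation}
with constants proportional to $\|f\|_{C^2}$. Write $\omega=1/\rho$, so that $n\ge\inf\omega>0$. By (\ref{defs}),
\[
n(x_0-X)=\int(x-X)\omega|\Psi|^2,\qquad n\vi=nP+\int\omega J-\int\omega v|\Psi|^2 .
\]
Therefore
\begin{equation}\label{dict}
n=\omega(t,X)+O(\zeta),\qquad x_0=X+O(\zeta),\qquad \vi=P-v(t,X)+O(\zeta).
\end{equation}
None of these errors depends on the size of $P$.

\subsection{Property 1}

Between boosts, $\partial_t|\Psi|^2+\dv j=0$. Differentiate $\int(x-c)\omega|\Psi|^2=n(x_0-c)$ with $c$ fixed, and then set $c=x_0(t)$. With $\gamma=\partial_t\omega+P\cdot\nabla\omega$, we obtain the exact identity
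\[
n\,\vd=\int\omega j+\int(x-x_0)\,\gamma\,|\Psi|^2+\int(x-x_0)\,(\nabla\omega\cdot J).
\]
The first term equals $n\vi+\int\omega v|\Psi|^2=n\,(\vi+v(t,x_0))+O(\zeta)$.

In the other two terms, write $x-x_0=(x-X)+(X-x_0)$. Since $\|\gamma\|_{C^2}\le C(1+|P|)$, the second term is $O(\zeta(1+|P|))$ by (\ref{three}) and (\ref{dict}). The third is $O(\zeta)$ by the Lemma. Finally $|P|\le|\vi|+C$ by (\ref{dict}), and (\ref{P1}) follows.

\subsection{Property 2}

By (\ref{dict}), $n=\omega(t,x_0)+O(\zeta)$. Multiplying by the bounded function $\rho(t,x_0)$ gives (\ref{P2}). Together with the Lemma, this proves Theorem 1. $\square$

\section{The main conjecture.}\label{conj}

\subsection{Averaging the internal velocity.}

Fix $t\le\eps^{-1/2}$. We consider only times up to $t$, and $\zeta,\beta$ denote their values at $t$. We write $\rms{Y}=\av{|Y|^2}^{1/2}$.

The state just before the boost at $t_k$ depends only on $\xi_0,\dots,\xi_{k-1}$. Hence $s_k$ is determined by $W$ up to time $t_k$ and is independent of $\xi_k$. For either choice of amplitude, $s_k$ is bounded, and (\ref{dict}) gives
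\begin{equation}\label{sk}
s_k=s(t_k,X(t_k))+O(\zeta).
\end{equation}

Put $U=P-v(t,X)$, so that $\vi=U+O(\zeta)$. Let $U_k$ and $U_k^+$ be its values just before and just after the boost at $t_k$. A boost changes $U$ and $\vi$ by the same amount, so (\ref{kick}) gives
\begin{equation}\label{jump}
U_k^+=rU_k+(1-r)\tau^{-1/2}s_k\xi_k+O(\zeta).
\end{equation}
Between boosts we have Ehrenfest's relations, in which the self-force cancels:
\begin{equation}\label{Ehr}
\dot X=P,\qquad \dot P=-\int\nabla V\,|\Psi|^2 .
\end{equation}
Thus $\dot U=\dot P-\partial_tv-((v+U)\cdot\nabla)v$, and $|\dot U|\le C(1+|U|)$. By Gronwall's inequality,
\begin{equation}\label{flight}
|U(t')-U_k^+|\le C\tau(1+|U_k^+|),\qquad t_k<t'<t_{k+1}.
\end{equation}

From (\ref{jump}) and (\ref{flight}),
\[
\rms{U_{k+1}}\le(1+C\tau)\,r\,\rms{U_k}+C\tau^{-1/2}.
\]
For small $\tau$ we have $(1+C\tau)r\le(1+r)/2<1$. Also $|U_0|\le C$ by (\ref{init}). It follows that, at all the times considered,
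\begin{equation}\label{size}
\rms{U}\le C\tau^{-1/2}.
\end{equation}
The right side of (\ref{flight}) therefore has rms norm $O(\tau^{1/2})$, and
\begin{equation}\label{rec}
U_{k+1}=rU_k+(1-r)\tau^{-1/2}s_k\xi_k+R_k,\qquad \rms{R_k}\le C\beta .
\end{equation}

Since $\av{s_k\xi_k}=0$, averaging (\ref{rec}) gives $|\av{U_k}|\le C(r^k+\beta)$. For $t_k<t<t_{k+1}$, equations (\ref{jump}) and (\ref{flight}) then give
\[
|\av{U(t)}|\le C(r^{k+1}+\beta)\le C(r^{t/\tau}+\beta).
\]
This is the first bound of Theorem 2(a). The second follows by averaging (\ref{P1}) and using (\ref{size}). $\square$

\subsection{The limiting trajectories.}

The argument is a discrete form of the Smoluchowski-Kramers approximation \cite{Freidlin}. Write $\Delta W_k=\sqrt\tau\,\xi_k$, and rearrange (\ref{rec}) as
\[
\tau U_{k+1}=\frac{r\tau}{1-r}(U_k-U_{k+1})+s_k\Delta W_k+\frac{\tau R_k}{1-r}.
\]
We have $\dot X=v+U$, and $\rms{U(t')-U_{k+1}}\le C\tau^{1/2}$ on $(t_k,t_{k+1})$. Now sum over the steps between two times $t_i\le t_k$ with $t_k-t_i\le2$. The first term on the right telescopes, and its sum is $O(\tau^{1/2})$ by (\ref{size}). Hence
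\begin{equation}\label{sum}
X(t_k)=X(t_i)+\int_{t_i}^{t_k}v(t',X(t'))\,dt'+\sum_{l=i}^{k-1}s_l\Delta W_l+R,\qquad \rms{R}\le C\beta .
\end{equation}

For $k\ge\ell$ let $d_k=\rms{X(t_k)-Z(t_k)}$. During one step both $X$ and $Z$ move by $O(\tau^{1/2})$ in rms norm. Using (\ref{sk}), we get for $t_l\le t'\le t_{l+1}$
\[
\rms{v(t',X(t'))-v(t',Z(t'))}+\rms{s_l-s(t',Z(t'))}\le C(d_l+\beta).
\]
Subtract (\ref{SDE}) from (\ref{sum}). Apply the Cauchy-Schwarz inequality to the drift, and It\^o's isometry to the noise, whose integrand is adapted to $W$. The result is
\[
d_k^2\le C(d_i^2+\beta^2)+C\tau\sum_{l=i}^{k-1}d_l^2 .
\]
The discrete Gronwall inequality gives $d_k\le C(d_i+\beta)$ whenever $0\le t_k-t_i\le2$.

By (\ref{dict}), $d_\ell\le C\zeta$. Iterating over blocks of length between $1$ and $2$, followed by a last shorter block, yields $d_k\le Ce^{C(t_k-t_\ell)}\beta$. Passing from the last $t_k$ to $t$, and from $X$ to $x_0$, costs $O(\beta)$. This proves Theorem 2(b). $\square$

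\subsection{Relaxation to the Born rule.}\label{relax}

Let $s^2=2\kappa/\rho$ with a periodic pilot wave. For a fixed target density, driftless diffusions with this coefficient are known in sampling theory \cite{RS,ERY,LPRSS}. Here the target moves with the pilot flow. We use Nash's method \cite{Nash} to obtain a bound that holds for every starting point.

\medskip\noindent{\bf H-theorem.}
{\it Start (\ref{SDE}) from any point at any time $t_\ell$, and let $p_t$ be its density on $\T^3$ for $t>t_\ell$. Then
\begin{equation}\label{Hth}
\|p_t-\mu_t\|_{L^1}\le2e^{2-\lambda(t-t_\ell)} .
\end{equation}}

\noindent{\it Proof.} The coefficients are smooth and the noise is nondegenerate. So $p$ is smooth for $t>t_\ell$ and solves
\[
\partial_tp+\dv(pv)=\kappa\Delta(p/\rho).
\]
Write $p=(1+g)\mu$, so that $\int g\mu=0$ and $\int|g|\mu\le2$. By (\ref{rho}),
\[
\rho\,\partial_tg+\rho v\cdot\nabla g=\kappa\Delta g .
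\]
In particular $g=0$ is a solution, so $\mu_t$ is preserved. Let $H=\int g^2\mu$. Integrating by parts and using (\ref{rho}) again,
\begin{equation}\label{diss}
\dot H=-\frac{2\kappa}{1+\eta}\|\nabla g\|_2^2\le-\kappa\|\nabla g\|_2^2 .
\end{equation}
The norm on the right is taken with respect to Lebesgue measure. In the Nelson-type H-theorem of \cite{HWCD} it carries the weight $|\Psi_L|^2$, which vanishes at the nodes.

Conservation of energy for (\ref{lin}) gives $\|\nabla\Psi_L(t)\|_2\le\Lambda$. Since $\|\Psi_L\|_6\ge\|\Psi_L\|_2=1$,
\[
\|\mu\|_3^{1/2}\le\|\Psi_L\|_6\le1+S\Lambda .
\]
From $\int g\mu=0$ we get $|\bar g|\le\|g-\bar g\|_{L^4(\mu)}$. H\"older's inequality then gives
\begin{equation}\label{Sob}
\|g\|_{L^4(\mu)}^2\le4\|g-\bar g\|^2_{L^4(\mu)}\le4\|\mu\|_3^{1/2}\|g-\bar g\|_6^2\le B\|\nabla g\|_2^2,
\end{equation}
where $B=4S^2(1+S\Lambda)$. H\"older's inequality also gives
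\[
H\le\|g\|^2_{L^4(\mu)},\qquad H^{3/2}\le\|g\|_{L^1(\mu)}\|g\|^2_{L^4(\mu)}\le2\|g\|^2_{L^4(\mu)} .
\]
Combining these with (\ref{diss}) and (\ref{Sob}),
\[
\dot H\le-\frac\kappa B\,H,\qquad \dot H\le-\frac{\kappa}{2B}\,H^{3/2}.
\]
The second inequality gives $H\le(4B/\kappa(t-t_\ell))^2$, whatever the starting point. So $H\le1$ at time $t_\ell+4B/\kappa$. From then on the first inequality gives $H\le e^{4-\kappa(t-t_\ell)/B}$. As $\|p-\mu\|_{L^1}\le H^{1/2}$ and $\lambda=\kappa/2B$, this proves (\ref{Hth}) for those times. At earlier times the right side of (\ref{Hth}) is at least $2$. $\square$

\medskip\noindent{\it Proof of Theorem 3(a).} Let $C_1$ be the constant in Theorem 2(b). Apply (\ref{Hth}) conditionally on $x_0(t_\ell)$, and use $\|\mu_t-|\Psi_L(t)|^2\|_{L^1}\le2\eta$. For every $t_\ell\le t$, the left side of (\ref{Born}) is at most
\[
2e^{2-\lambda(t-t_\ell)}+2\eta+C_1e^{C_1(t-t_\ell)}\beta .
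\]
We may assume $\beta<1$. Put $T=\ln(1/\beta)/(C_1+\lambda)$ and $\alpha=\lambda/(C_1+\lambda)$, so that $e^{-\lambda T}=e^{C_1T}\beta=\beta^\alpha$. If $t\le T+\tau$, take $\ell=0$. Otherwise choose $\ell$ with $T\le t-t_\ell\le T+\tau$. Either choice gives (\ref{Born}). $\square$

\subsection{Constraints on the medium.}

{\it Proof of Theorem 3(b).} For smooth periodic $h$, It\^o's formula gives
\[
\frac{d}{dt}\int h\,\mu_t=\int\big(v\cdot\nabla h+\tfrac12s^2\Delta h\big)\mu_t .
\]
By (\ref{rho}) the same identity holds without the last term. So $\int s^2\rho\,\Delta h=0$ for all $h$. Thus $s^2\rho$ is harmonic on $\T^3$ at each time, and hence constant in $x$. $\square$

\medskip
By Property 2, $1/\rho(t,x_0)=n+O(\zeta)$. Among the media (\ref{kick}), the Born rule therefore singles out the norm rule in the limit, up to a factor depending only on time. A noise of constant intensity fails unless $|\Psi_L|$ is constant in space.

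\medskip\noindent{\it Proof of Theorem 3(c).} Let $h(x)=(1+|x|^2)^{1/2}$ and $j_L=\im(\overline{\Psi_L}\nabla\Psi_L)$. The drift is integrable, since $\av{|v_{dB\text{-}B}(t,Z(t))|}=\|j_L(t)\|_1$ is bounded. As $\nabla h$ is bounded, $\int\nabla h(Z)\cdot dM$ has mean zero. It\^o's formula gives
\[
\av{h(Z(t))}-\av{h(Z(0))}=\int_0^t\!\!\int\nabla h\cdot j_L+\frac12\Big\langle\!\!\Big\langle\sum_{a,b}\int_0^t\partial_a\partial_bh(Z)\,d[M^a,M^b]\Big\rangle\!\!\Big\rangle .
\]
By the continuity equation for $|\Psi_L|^2$, the left side equals the first term on the right. The last term is therefore zero. The Hessian of $h$ is positive definite everywhere, so the quadratic variation of $M$ vanishes, and $M=0$. $\square$

\medskip\noindent{\bf Remark.}

Unbiased noise alone does not give mean guidance. Take $V=0$, $\Psi_L=1$ and $\eta=0$. Then $\vi=P$ is conserved between boosts. For any boosts of mean zero, $\av{\vi}$ keeps its initial value for ever. So the loss of memory expressed by $r<1$ cannot be dropped.

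\section{Discussion and Conclusions.}

{\bf Discussion: the nature of the medium.}

Each component of (\ref{kick}) is the law of a head-on elastic collision with a particle of mass $(1-r)/(1+r)$, written in the frame moving with the pilot flow. The medium may thus be pictured as a gas carried by that flow, as in \cite{BV}, with a temperature proportional to $s^2$. If its density is taken to be $\rho$, the condition that $s^2\rho$ be constant says that its pressure is uniform. In this picture the Born rule holds for an isobaric medium.

The medium is a postulate. We have not derived it from a field theory, and its friction relative to the pilot flow is an input of the model. The soliton does not act back on $\Psi_L$. For pilot waves with nodes or decay, Theorems 1 and 2 concern the regularized quantities (\ref{rho}) and (\ref{defs}), with constants that depend on $\eta$. The Born rule is obtained for periodic pilot waves, and Theorem 3(c) shows that its exact analogue on the whole space is false. The Dirac extension suggested in \cite{Durt} is not treated.

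\medskip\noindent{\bf Conclusions.}

Properties 1 and 2 of \cite{Durt} hold without a stability hypothesis and with explicit errors, however strongly the soliton is boosted. A medium that partially erases the internal velocity then produces the conjectured mean dB-B guidance, with the S-N nonlinearity left unchanged. Property 2 acquires a new role: the squared norm of $\phi_{NL}$ is the noise intensity that leads to the Born rule.

\section{Appendices.}

\subsection{The ground state.}\label{ground}

Let
\[
E(u)=\frac12\int|\nabla u|^2-\frac12\iint\frac{|u(y)|^2|u(y')|^2}{|y-y'|}.
\]
We use the following published results.
\begin{enumerate}
\item On the unit sphere of $L^2(\R^3)$, $E$ has a positive radial minimizer $Q$, unique up to phase and translation \cite{Lieb}. The function $Q$ and its gradient decay exponentially (see \cite{Lenzmann,DV}).
\item There are $\delta_*,c,C>0$ such that, if $\|u\|_2=1$ and the $H^1$ distance $\delta$ from $u$ to the set of functions $e^{i\theta}Q(\cdot-a)$ is at most $\delta_*$, then
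\begin{equation}\label{coer}
c\,\delta^2\le E(u)-E(Q)\le C\delta^2 .
\end{equation}
The lower bound is the modulational stability estimate of d'Avenia and Squassina \cite{dAS}, which rests on Lenzmann's nondegeneracy theorem \cite{Lenzmann}. The upper bound is Taylor's formula at a constrained critical point.
\item Equation (\ref{SN}) is globally well posed for $\Psi\in H^1$ with $x\Psi\in L^2$. It conserves norm and energy, and satisfies the continuity equation, (\ref{Ehr}) and the virial identity for $\sigma^2$ \cite{Cazenave}. Boosts preserve this space.
\end{enumerate}
We may take $\delta_*\le1/4$, and small enough that the infimum defining $\delta$ is attained.

\subsection{Stability under arbitrary boosts.}\label{stab}

We prove the Lemma by the energy method of \cite{Weinstein,FTY,dAS}, using only quantities that boosts do not change. Define the internal excitation energy
\[
\cE=\eps^{-2}\big(E(u)-E(Q)\big)\ge0 .
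\]
Up to a constant, $\cE$ is the total energy of (\ref{SN}) minus $\int V|\Psi|^2+\frac12|P|^2$. The functions $\cE$, $\sigma$ and $\delta$ are continuous in time, also across boosts. Between boosts, conservation of energy, the continuity equation and (\ref{Ehr}) give
\begin{equation}\label{two}
\dot\cE=-\int\nabla V\cdot J,\qquad \frac{d}{dt}\sigma^2=2\int(x-X)\cdot J .
\end{equation}

We work on the largest initial subinterval of $[0,\eps^{-1/2}]$ on which $\delta\le\delta_*$. After multiplying $u$ by a constant phase, (\ref{coer}) allows us to write
\[
u=Q_a+w,\qquad Q_a=Q(\cdot-a),\qquad \|w\|_{H^1}=\delta\le C\eps\sqrt\cE .
\]
With $x=X+\eps y$ we have $J(x)=\eps^{-4}\hat J(y)$, where $\hat J=\im(\bar u\nabla u)$. Since $Q_a$ is real,
\begin{align}
\hat J&=Q_a\im\nabla w-(\im w)\nabla Q_a+\im(\bar w\nabla w)\label{J1}\\
&=\im(\bar u\nabla w)-(\im w)\nabla Q_a .\label{J2}
\end{align}

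\medskip\noindent{\bf The internal energy.}

Because $\int\hat J=0$,
\[
\dot\cE=-\eps^{-1}\int\big(\nabla V(X+\eps y)-\nabla V(X+\eps a)\big)\cdot\hat J\,dy .
\]
Insert (\ref{J1}). Against its first two terms, bound the bracket by $C\eps|y-a|$ and use the decay of $Q$. Against the third, bound the bracket by $C$. This gives
\[
|\dot\cE|\le C\delta+C\eps^{-1}\delta^2\le C\eps(\sqrt\cE+\cE).
\]
Hence $F=\sqrt{\cE+\eps^2}$ satisfies $\dot F\le C\eps(1+F)$. Also $F(0)\le C\eps$, by (\ref{init}) and (\ref{coer}). Since $\eps t\le1$, Gronwall's inequality yields
\begin{equation}\label{Ebound}
\sqrt\cE\le C\eps(1+t),\qquad \delta\le C\eps^2(1+t).
\end{equation}
In particular $\delta\le C\eps^{3/2}<\delta_*$ for small $\eps$. By continuity, the subinterval is all of $[0,\eps^{-1/2}]$. Equation (\ref{J2}) also gives
\[
\int|J|\,dx=\eps^{-1}\int|\hat J|\,dy\le C\eps^{-1}\delta\le C\eps(1+t).
\]

\medskip\noindent{\bf The width.}

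We first check that
\begin{equation}\label{abound}
1+|a|\le C\|yu\|_2=C\sigma/\eps .
\end{equation}
The norm $\|\nabla u\|_2$ is bounded, so the uncertainty inequality bounds $\|yu\|_2$ from below. Next, choose $L$ such that the $L^2$ norm of $Q$ on the ball $|y|\le L$ is at least $3/4$. Since $\|w\|_2\le1/4$, the norm of $u$ on the ball $|y-a|\le L$ is at least $1/2$. Thus $\|yu\|_2\ge(|a|-L)/2$, and (\ref{abound}) follows.

Now (\ref{J2}) and (\ref{abound}) give
\begin{equation}\label{Jbound}
\int|x-X||J|\,dx=\int|y||\hat J|\,dy\le\|yu\|_2\,\delta+C(1+|a|)\,\delta\le C\sigma\sqrt\cE .
\end{equation}
By (\ref{two}), $\dot\sigma\le C\sqrt\cE$. With (\ref{init}) and (\ref{Ebound}) this gives $\sigma\le C\eps(1+t)^2$. Finally (\ref{Jbound}) is at most $C\eps^2(1+t)^3\le C\zeta$. $\square$

\subsection{Several particles.}

Consider $\nu\geq2$ solitons $\Psi_1,\dots,\Psi_\nu$, each solving (\ref{SN}) with data satisfying (\ref{init}). Put $d=3\nu$ and $\Psi(x)=\prod_i\Psi_i(x_i)$ on $\R^d$. Let $\Psi_L$ be a whole-space or periodic solution of the linear Schr\"odinger equation on $\R^d$, for a smooth potential that is bounded with all its derivatives. Interactions and entanglement are allowed in $\Psi_L$.

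Definitions (\ref{rho}), (\ref{defs}) and (\ref{kick}) make sense in dimension $d$, and a boost preserves the product form of $\Psi$. The medium is now non-local, since the boost given to one soliton depends on the positions of the others.

\medskip\noindent{\bf Extension.}
{\it Theorems 1 and 2 hold on $\R^d$, with $\delta$ taken for each factor and constants that also depend on $\nu$. Theorem 3(a) holds with $2e^{2-\lambda t}$ replaced by $C_de^{-\lambda't}$, where $C_d$ depends only on $d$, and $\lambda'>0$ only on $d$, $\kappa$ and $\sup|\Psi_L|$.}

\medskip\noindent{\it Proof.} The Lemma applies to each factor. We have $\sigma^2=\sum_i\sigma_i^2$, and the $i$-th block of $J$ is $J_i\prod_{k\ne i}|\Psi_k|^2$. Therefore
\[
\int|x-X||J|\le\sum_i\int|x_i-X_i||J_i|+\sum_{k\ne i}\sigma_k\int|J_i|\le C\zeta .
\]
The proofs of Properties 1 and 2 and of Theorem 2 use only this bound, $\sigma^2\le C\zeta$, the continuity equation, $\dot X=P$ and $|\dot P|\le C$. They apply unchanged.

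In section \ref{relax}, identity (\ref{diss}) is also unchanged. Let $2^*=2d/(d-2)$, and let $S_d$ be the Sobolev constant on $\T^d$ for this exponent. Since $\mu\le\sup|\Psi_L|^2$, inequality (\ref{Sob}) is replaced by
\[
\|g\|^2_{L^{2^*}(\mu)}\le B'\|\nabla g\|_2^2,\qquad B'=4S_d^2\,(\sup|\Psi_L|)^{4/2^*}.
\]
Interpolation between $L^1(\mu)$ and $L^{2^*}(\mu)$ gives $H^{1+2/d}\le2^{4/d}B'\|\nabla g\|_2^2$, and as before $H\le B'\|\nabla g\|_2^2$. The first bound forces $H\le1$ after a time $2^{4/d}dB'/(2\kappa)$. The second then gives decay of $H$ at rate $\kappa/B'$. This proves (\ref{Hth}) with right side $C_de^{-\lambda'(t-t_\ell)}$ and $\lambda'=\kappa/2B'$. The rest of the proof of Theorem 3(a) is the same. $\square$

\end{document}
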